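\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}[theorem]
\newtheorem{conj}[theorem]{Conjecture}

\DeclareMathOperator{\E}{\mathbb{E}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\sums}{\sideset{}{^*}\sum}
\numberwithin{equation}{section}

\begin{document}
\title[The fourth discrete moment to a fixed modulus]{The fourth discrete moment of Dirichlet $L$-functions to a fixed prime modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the Riemann Hypothesis for $GL(1)$ and $GL(2)$ over $\mathbb Q$, we study the fourth moment of the Dirichlet $L$-functions of one prime modulus $q$ near their own zeros, as the height tends to infinity. The squares of the relative errors in the random matrix prediction have sum $O(Q^{1/2+\eps})$ over the primes $q\le Q$, uniformly in the distance from the zero. Thus the case $k=2$ of the conjectures of Hughes and of Hughes, Keating and O'Connell holds, to within a negative power of $q$, for almost every individual prime modulus.
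\end{abstract}

\maketitle

\section{Introduction}

Let $\chi$ be a primitive character modulo $q$, and write $\rho=\frac12+i\gamma$ for the non-trivial zeros of $L(s,\chi)$. The case $q=1$ is the Riemann zeta function. By GRH we mean the Riemann Hypothesis for these functions and for the $L$-functions of holomorphic and Maass newforms of every level and character. For fixed $\chi$, the number of zeros with $0<\gamma\le T$ is asymptotic to
\[
N(T):=\frac{T\ell}{2\pi},\qquad\text{where}\quad \ell:=\log\frac{T}{2\pi}.
\]

Keating and Snaith \cite{KS} used random unitary matrices to predict that the mean of $|\zeta(\frac12+it)|^{2k}$ over $[0,T]$ is asymptotic to $a(k)\frac{G^2(k+1)}{G(2k+1)}\ell^{k^2}$, with $G$ the Barnes function and $a(k)$ an Euler product. Two predictions for means over the zeros followed. They were made for $\zeta(s)$. We state them for $k>0$ and in the usual extension to a fixed $\chi$, where $a_q(k)$ is $a(k)$ with the factor at each $p\mid q$ replaced by $(1-1/p)^{k^2}$.

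\begin{conj}\label{c:HKO}
{\bf (Hughes, Keating and O'Connell \cite{HKO}).} As $T\to\infty$,
\[
\frac1{N(T)}\sum_{0<\gamma\le T}|L'(\rho,\chi)|^{2k}\sim\frac{G^2(k+2)}{G(2k+3)}a_q(k)\,\ell^{k(k+2)}.
\]
\end{conj}

\begin{conj}\label{c:H}
{\bf (Hughes \cite{Hu}).} As $T\to\infty$, uniformly for $0<|\delta|\le1$,
\[
\frac1{N(T)}\sum_{0<\gamma\le T}|L(\rho+i\delta,\chi)|^{2k}\sim\frac{G^2(k+1)}{G(2k+1)}a_q(k)F_k(\delta\ell)\,\ell^{k^2},
\]
where $F_k(2x)=x^2j_k(x)^2+x^2j_{k-1}(x)^2-2kxj_k(x)j_{k-1}(x)$ and $j_k$ is the spherical Bessel function.
\end{conj}

The second contains the first, on letting $\delta\to0$. For $k=2$ the two quotients of Barnes functions are $\frac1{8640}$ and $\frac1{12}$,
\[
a_q(2)=\frac6{\pi^2}\prod_{p\mid q}\frac{(1-1/p)^3}{1+1/p},
\]
and the Taylor series found in \cite{Hu} is
\begin{equation}\label{eq:F}
F_2(y)=\sum_{n\ge0}\frac{2(-1)^n(n+1)\,y^{2n+4}}{(n+3)(n+4)(2n+5)!}.
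\end{equation}

For the zeta function, Gonek \cite{Go} proved the case $k=1$ under the Riemann Hypothesis; see \cite{DHP} for recent refinements. For other $k>0$ the order of magnitude in conjecture~\ref{c:HKO} is known conditionally \cite{MN,Ki,Ga}. At $k=2$, Ng \cite{Ng} gave explicit upper and lower bounds, and Conrey and Snaith \cite{CS} obtained the constant from the ratios conjecture. Conrey, Ghosh and Gonek \cite{CGG} evaluated the shifted moment with one factor $\zeta$ replaced by a partial sum of length $T^\eta$, $\eta<\frac12$. Hughes observed that their formula would give conjecture~\ref{c:H} for $k=2$ if $\eta=1$ were allowed. Bettin and Fazzari \cite{BF} confirmed $F_2$ against test functions of restricted Fourier support.

Higher continuous moments of Dirichlet $L$-functions have been evaluated \cite{CIS,CLMR}, but only after averaging over moduli much larger than the height. Here the modulus is fixed, the height tends to infinity, and the only extra average is over the characters of that one modulus. For an odd prime $q$, define the relative error $E_q(\delta,T)$ by
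\begin{equation}\label{eq:E}
\frac1{(q-2)N(T)}\sums_{\chi\bmod q}\ \sum_{0<\gamma\le T}|L(\rho+i\delta,\chi)|^4
=\frac{a_q(2)}{12}F_2(\delta\ell)\,\ell^4\bigl(1+E_q(\delta,T)\bigr),
\end{equation}
the star denoting primitive characters. We will prove (theorem~\ref{t:main}) that GRH implies
\[
\limsup_{T\to\infty}\ \sup_{0<|\delta|\le1}\ \sum_{3\le q\le Q}|E_q(\delta,T)|^2\ll Q^{1/2+\eps},
\]
where, as everywhere below, sums over $q$ run over primes. So the error for a typical prime is $O(q^{-1/4+\eps})$, and the same is true in conjecture~\ref{c:HKO}. We do not obtain the conjectures for a single $L$-function, and in particular not for $\zeta(s)$.

The functional equation turns the moment into a sum of Kloosterman sums to the modulus $q$. In the next section we twist this sum by an arbitrary character evaluated at the modulus, and bound it by Kuznetsov's formula. The Eisenstein series produce $F_2$. The cusp forms contribute a term of the same order in $T$, but one that does not grow with the range of moduli. The delta symbol of Duke, Friedlander and Iwaniec \cite{DFI1} then separates the moduli. The link between such exponential sums and the zeros of cusp form $L$-functions is due to Iwaniec, Luo and Sarnak \cite{ILS}. Twists in the modulus were treated by Blomer and Mili\'cevi\'c \cite{BM} and Drappeau \cite{Dr}, and our bound for the cusp forms adapts the method of Soundararajan \cite{So} and Harper \cite{Ha}. Section~\ref{s:zeros} deduces the results about zeros, and section~\ref{s:zeta} explains what is missing for $\zeta(s)$.

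\section{The spectral calculation}

Fix a smooth real function $W$, supported in $[\frac12,3]$ and of total variation at most $2$. Put
\[
\Lambda_W=\log\Bigl(2+\int|W''|\Bigr),\qquad \sigma_0=\frac12+\frac2\ell,\qquad
\D=\Bigl\{\delta:|\Re\delta|\le1,\ |\Im\delta|\le\frac1\ell\Bigr\}.
\]
For $\Re y<3$ let
\begin{equation}\label{eq:kappa}
\kappa(y)=-\frac1{\pi i}\int_{(3)}\frac{(z^2-6z+6)e^z}{z^4(z-y)}\,dz
=-2\sum_{j\ge0}\frac{(j+3)(j-2)}{(j+4)!}\,y^j .
\end{equation}
This is bounded for $|\Re y|\le1$. Comparing coefficients with \eqref{eq:F} gives
\begin{equation}\label{eq:Fk}
F_2(y)=1-\kappa(iy)-\kappa(-iy).
\end{equation}
For $\delta\in\D$ write $\kappa=\kappa(i\delta\ell)$, and define
\[
\sum_n\frac{b_n}{n^s}=\zeta(s)^4\frac{\zeta'}{\zeta}(s-i\delta),\qquad a_n=b_n+\kappa\ell\,d_4(n).
\]
With $\Phi(y)=\sqrt\pi\,e^{-i\pi/4}y^{1/2}e^{-2iy}W(y/T)$, the sum we need is
\begin{equation}\label{eq:K}
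\K(c)=\sum_n\frac{a_nS(n,1;c)}{2\pi c\sqrt n}\,\Phi\Bigl(\frac{2\pi\sqrt n}c\Bigr).
\end{equation}

Constants implied by $\ll$ and $O$ depend at most on $\eps$ and on an exponent $A$. Those in $\ll_*$, $O_*$ and $o(\cdot)$, and the meaning of ``$T$ large'', may also depend on whatever is held fixed as $T\to\infty$, such as weights and moduli. Nothing depends on $\delta$.

\begin{theorem}\label{t:var}
Assume GRH. For $Q\ge3$,
\[
\limsup_{T\to\infty}\ \sup_{\delta\in\D}\ \sum_{q\le Q}\Bigl|\frac{\K(q)}{T\ell^5}\Bigr|^2\ll\Lambda_W^2\,Q^{1/2+\eps}.
\]
\end{theorem}

\noindent\textbf{Proof.}
We use theorem~\ref{t:twist} below. With $d=1$ and $V$ supported near one integer, it shows that $\K(c)/T\ell^5$ is bounded for each $c$. Take a sequence of pairs $(T,\delta)$ attaining the upper limit, along which $\K(c)/\Lambda_WT\ell^5$ tends to a limit $\Omega(c)$ for every $c$. It suffices to show, for large $C$, that $\sum_{C\le q\le2C}|\Omega(q)|^2\ll C^{1/2+\eps}$.

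Fix a smooth $U$ supported in $(\frac12,3)$ and equal to $1$ on $[1,2]$. Theorem~\ref{t:twist} gives, for every $\psi$ modulo $d$ and real $\tau$,
\begin{equation}\label{eq:S}
S(\psi,\tau):=\sum_c\Omega(c)\psi(c)c^{i\tau}U(c/C)\ll\bigl(d(1+|\tau|)\bigr)^{1/2+\eps}.
\end{equation}
Let $R=\sqrt C$, fix a non-zero smooth $g\ge0$ supported in $(1,2)$, and put $R_0=\sum_dg(d/R)\asymp R$. Pairing complementary divisors, as in \cite{DFI1},
\[
\mathbf 1_{n=0}=\frac1{R_0}\sum_{d\mid n}\Bigl(g\Bigl(\frac dR\Bigr)-g\Bigl(\frac{|n|}{dR}\Bigr)\Bigr).
\]
Take $n=c-q$, multiply by $\Omega(c)U(c/C)$, and sum over $c$. Only $d\le2R$ occur. These are coprime to the prime $q$, so characters detect $c\equiv q\pmod d$. Fourier inversion in $v=\log(c/q)$ now gives
\begin{equation}\label{eq:delta}
\Omega(q)=\sum_{d\le2R}\frac1{R_0\varphi(d)}\sum_{\psi\bmod d}\int k_d(q,\tau)S(\psi,\tau)\overline{\psi}(q)q^{-i\tau}\,d\tau,
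\end{equation}
where
\[
k_d(x,\tau)=\frac1{2\pi}\int U_1(v)\Bigl(g\Bigl(\frac dR\Bigr)-g\Bigl(\frac{x|e^v-1|}{dR}\Bigr)\Bigr)e^{-i\tau v}\,dv
\]
and $U_1$ is smooth, supported in $[-3,3]$ and equal to $1$ on $[-2,2]$. The first term vanishes unless $d\asymp R$, and the second is supported on $|v|\asymp d/R$. Hence, for $C\le x\le2C$,
\[
k_d(x,\tau),\ \ x\,\partial_xk_d(x,\tau)\ \ll\ \frac dR\Bigl(1+\frac{|\tau|d}R\Bigr)^{-3}.
\]
Write $k_d(q,\tau)=k_d(C,\tau)+\int_C^q\partial_xk_d(x,\tau)\,dx$. By Minkowski's inequality, we may replace $k_d(q,\tau)$ in \eqref{eq:delta} by a function independent of $q$ that obeys the same bound.

Split \eqref{eq:delta} into pieces with $D\le d<2D$, with $\psi$ of conductor $d/h$ for a given $h$, and with $\Theta/2<|\tau|\le\Theta=2^{j+1}R/D$ (all of $|\tau|\le\Theta$ if $j=0$). By \eqref{eq:S}, the coefficient of $\overline\psi(q)q^{-i\tau}$ in such a piece is $O(C^\eps R^{-3/2}4^{-j})$. The dual form of Gallagher's large sieve \cite{Gal} is
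\[
\sum_{n\le2C}\Bigl|\sum_{m\le M}\ \sums_{\psi\bmod m}\int_{-\Theta}^{\Theta}b(\psi,\tau)\overline\psi(n)n^{-i\tau}d\tau\Bigr|^2
\ll(C+M^2\Theta)\sum_{m,\psi}\int_{-\Theta}^\Theta|b(\psi,\tau)|^2d\tau.
\]
With $M=2D/h$, the square of the $\ell^2$ norm of the piece is therefore
\[
\ll C^\eps\cdot2^jC\cdot(D/h)^2\,\Theta\,R^{-3}16^{-j}\ll C^\eps Dh^{-2}4^{-j}.
\]
The square roots sum to $O(C^\eps R^{1/2})$ over $j\ge0$, $h\le2R$ and dyadic $D\le2R$.
\qed

\begin{theorem}\label{t:twist}
Assume GRH. Let $\psi$ be any character modulo $d$, let $V$ be smooth and compactly supported in $(0,\infty)$, and put $\widetilde V(z)=\int V(x)x^{z-1}dx$. Then
\[
\limsup_{T\to\infty}\ \sup_{\delta\in\D}\ \frac1{T\ell^5}\Bigl|\sum_c\psi(c)\K(c)V(c)\Bigr|
\ll\Lambda_Wd^{1/2+\eps}\int|\widetilde V(i\tau)|(1+|\tau|)^{1/2+\eps}d\tau.
\]
\end{theorem}

\noindent\textbf{Proof.}
\emph{The summation formula.} Let $f$ run over an orthonormal basis of the cusp forms on $\Gamma_0(d)$ with character $\psi$. These are holomorphic forms of weight $k\ge2$, for which we put $\nu_f=k-1$, and Maass forms of weight $0$ or $1$ and eigenvalue $\frac14+r^2$, for which we put $\nu_f=2ir$. The weight has the parity of $\psi$. We take each $f$ to be a combination of the shifts $f^*(hz)$, $h\mid d$, of one newform, with eigenvalues $\lambda_f(n)$ and $L$-function $L(s,f)$. A subscript $d$ on an $L$-function means that the factors at $p\mid d$ are omitted.

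Let $\xi_f(n)$ and $\xi'_f(n)$ be the Fourier coefficients at $\infty$ and $0$, as in \cite[\S4.1.2]{Dr}, multiplied by the square root of
\[
4n\Gamma(k),\qquad\frac{4\pi n}{\cosh\pi r},\qquad\frac{4\pi nr}{\sinh\pi r}
\]
for holomorphic forms and Maass forms of weights $0$ and $1$ respectively. Kuznetsov's formula for this pair of cusps \cite[Lemmas 4.3 and 4.5]{Dr} (see also \cite{KY}) says that, for smooth $\phi$ of compact support in $(0,\infty)$,
\begin{equation}\label{eq:Kuz}
\sum_c\psi(c)\frac{S(n,1;c)}c\,\phi\Bigl(\frac{4\pi\sqrt n}c\Bigr)
=\sqrt d\sum_f\overline{\xi'_f(1)}\,\xi_f(dn)\int_0^\infty B_f(x)\phi(x)\frac{dx}x+(\mathrm{Eis}).
\end{equation}
Up to a constant of modulus one, $B_f$ is in the three cases
\[
J_{k-1},\qquad\frac{J_{2ir}-J_{-2ir}}{2\sinh\pi r},\qquad\frac{J_{2ir}+J_{-2ir}}{2\cosh\pi r}.
\]
For Maass forms that constant does not depend on $r$.

The term (Eis) is a finite sum of integrals over real $r$ of the same expression formed with Eisenstein series. We use an orthonormal basis attached to pairs of characters modulo $d$ with $\chi_1\chi_2=\psi$ (see \cite[\S2.1.1]{BHM}, \cite[\S5]{KL}, \cite{Yo}). For such a series $f$,
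\[
L_d(s,f)=L(s-ir,\chi_1)L(s+ir,\chi_2),
\]
and for $m\mid d^\infty$,
\begin{equation}\label{eq:Eis}
\overline{\xi'_f(1)}\,\xi_f(m)=\frac{P(m,r)}{|L(1+2ir,\overline\chi_1\chi_2)|^2},
\end{equation}
where $P$ is continuous in $r$ and $P(m,r)\ll_*m^\eps$.

In all cases $\xi_f(mn)=\xi_f(m)\lambda_f(n)$ when $m\mid d^\infty$ and $(n,d)=1$. The Satake parameters $\alpha_p,\beta_p$ are at most $p^{7/64}$ in modulus \cite{KiS}. For a cusp form, $\xi_f$ is the convolution of $\lambda_f$ with a function supported on the divisors of $d$. Inverting this gives
\begin{equation}\label{eq:old}
\xi_f(m)\ll_*m^{1/8}\sum_{h\mid d}|\xi_f(h)|.
\end{equation}

For $K\ge1$ there are weights $g_K(f)\ge0$ on the cusp forms, with $g_K(f)\gg1$ when $|\nu_f|\le K$, such that
\begin{equation}\label{eq:orth}
\sum_fg_K(f)\overline{\xi_f(m)}\xi_f(n)=c_KK^2\,\mathbf 1_{m=n}+O_*(mnK^{3/2}),\qquad c_K\ll1.
\end{equation}
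For holomorphic forms, take $e^{-k^2/K^2}$ in Petersson's formula and use $J_{k-1}(x)\ll x/k$. For Maass forms, normalize \cite[Proposition 5.2]{DFI2} to have diagonal term $\mathbf 1_{m=n}$, and integrate its free parameter $t$ against $(1+t^2)^{1/2}e^{-t^2/K^2}$. The Fourier transform of this weight has $L^1$ norm $O(K)$. Since $K_{2it}(z)=\int_0^\infty e^{-z\cosh v}\cos(2tv)\,dv$, the Kloosterman sum of modulus $c$ receives the weight $O(K\sqrt{mn}/c^2)$. Weil's bound and \eqref{eq:Eis} then give \eqref{eq:orth}. By the Fricke involution the same holds for $\xi_f'$, and $\xi'_f(n)=\xi'_f(1)\overline{\lambda_f(n)}$ for $(n,d)=1$.

Apply Mellin inversion to $V$ and then \eqref{eq:Kuz}. This gives
\begin{equation}\label{eq:spec}
\sum_c\psi(c)\K(c)V(c)=\frac{\sqrt d}{\pi i}\int_{(1)}\frac{\widetilde V(2u)}{(2\pi)^{1+2u}}\sum_f\overline{\xi'_f(1)}\,h_u(f)Z_f(\tfrac12+u)\,du+(\mathrm{Eis}),
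\end{equation}
where
\[
h_u(f)=\int_0^\infty B_f(2y)\Phi(y)y^{2u-1}dy,\qquad Z_f(s)=\sum_n\frac{a_n\xi_f(dn)}{n^s}.
\]

\emph{The Bessel transform.} Let $0\le\Re u\le1$ and $\nu=\nu_f$. The operator $(x\partial_x)^2+x^2$ is symmetric for $dx/x$ and multiplies $B_f$ by $\nu^2$. It sends $e^{-ix}g(x)$ to
\[
e^{-ix}\bigl((x\partial_x)^2g-2ix^2g'-ixg\bigr).
\]
Each application to our test function therefore gains $O_*((1+|u|)^2T/|\nu|^2)$. Also $B_f(x)\ll1$ for $x\ge1$; for Maass forms this follows from the Mehler--Sonine integrals and the second derivative test. Hence for each $A$ there is an $A'$ with
\begin{equation}\label{eq:hlarge}
h_u(f)\ll_*(1+|u|)^{A'}|\nu|^{-A}\qquad(|\nu|>T^{3/5}).
\end{equation}

Now let $|\nu|\le T^{3/5}$. The function $\sqrt xB_f(x)$ solves $v''+(1-(\nu^2-\frac14)x^{-2})v=0$. The functions $e^{\pm i(x+\nu^2/2x)}$ solve this up to $O(x^{-2}+|\nu|^2x^{-3}+|\nu|^4x^{-4})$, and the integral of this error over $x\ge T$ is $O(T^{-3/5})$. Variation of constants, with Hankel's asymptotic formula at infinity, gives
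\[
\sqrt{2\pi x}\,B_f(x)=\sum_\pm\epsilon_\pm e^{\pm i(x+\nu^2/2x)}+O(T^{-1/2})\qquad(x\ge T),
\]
with $|\epsilon_\pm|=1$. One integration by parts disposes of the minus sign, and we obtain
\begin{equation}\label{eq:hsmall}
h_u(f)=c_fT^{2u}\Bigl(H_u\Bigl(\frac{\nu^2}{4T}\Bigr)+O_*\Bigl(\frac{1+|u|}{\sqrt T}\Bigr)\Bigr),\qquad
H_u(\lambda)=\int W(y)y^{2u-1}e^{i\lambda/y}dy.
\end{equation}
Here $|c_f|=\frac12$, and $c_f$ is independent of $r$ for Eisenstein series.

Put $\tau=\Im u$ and substitute $v=1/y$. The second derivative test gives $H_u(\lambda)\ll(1+|\tau|)^{-1/2}$. For $|\lambda|\ge100(1+|\tau|)$, one or two integrations by parts give $H_u(\lambda)\ll\min(|\lambda|^{-1},e^{\Lambda_W}\lambda^{-2})$. Thus
\begin{equation}\label{eq:H}
\sup_{|\lambda|\le1}|H_u(\lambda)|+\sum_{j\ge0}2^j\sup_{|\lambda|\ge2^j}|H_u(\lambda)|\ll\Lambda_W(1+|\tau|)^{1/2}.
\end{equation}

\emph{The Dirichlet series.} Let $p\nmid d$ and $X=p^{-s}$. For a power series $R(X)=\sum r_jX^j$,
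\[
\sum_jr_j\lambda_f(p^j)X^j=\frac{\alpha_pR(\alpha_pX)-\beta_pR(\beta_pX)}{\alpha_p-\beta_p}.
\]
Write $L_p$ for the Euler factor of $L(s,f)$. For $R=(1-X)^{-4}$ the sum is $L_p^4e_p$, where
\[
e_p=1-6\psi(p)X^2+4\psi(p)\lambda_f(p)X^3-\psi(p)\lambda_f(p^2)X^4.
\]
The sequence $b_{p^j}$ has generating function $R=g(X)(1-X)^{-4}$, where now $g(X)=-\log p\sum_{j\ge1}(p^{i\delta}X)^j$. If $g(X)(1-X)^4=\sum g_jX^j$, the sum for this $R$ is
\[
L_p^4\bigl(e_p\,(g(\alpha_pX)+g(\beta_pX))+e'_p\bigr),\qquad e'_p=\psi(p)\sum_{j\ge2}g_j\lambda_f(p^{j-2})X^j.
\]
For $\sigma=\Re s\ge\sigma_0$ we have $e'_p\ll p^{2/\ell-2\sigma}\log p$. Put $\mathcal E=\prod_{p\nmid d}e_p$ and $\mathcal E'=\sum_{p\nmid d}e'_p\prod_{p'\nmid pd}e_{p'}$. In this half-plane
\[
\mathcal E\ll|L(2s,\psi)|^{-6},\qquad\mathcal E'\ll\ell\,|L(2s,\psi)|^{-6},
\]
and both are $O(1)$ for $\sigma\ge\frac58$. Since $a_{mn}=d_4(m)a_n+b_md_4(n)$ for coprime $m,n$,
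\begin{equation}\label{eq:Z}
Z_f(s)=L_d(s,f)^4\sum_{m\mid d^\infty}\frac{\xi_f(dm)}{m^s}
\Bigl\{d_4(m)\mathcal E\Bigl(\frac{L_d'}{L_d}(s-i\delta,f)+\kappa\ell\Bigr)+d_4(m)\mathcal E'+b_m\mathcal E\Bigr\}.
\end{equation}

\emph{The cusp forms.} By GRH we may move their part of \eqref{eq:spec} to $\Re u=2/\ell$, so that $s=\frac12+u=\sigma_0+i\tau$. All factors grow at most polynomially. The ranges $|\tau|>T$ and $|\nu_f|>T^{3/5}$ are therefore negligible, by the decay of $\widetilde V$ and \eqref{eq:hlarge}. By \eqref{eq:Z},
\[
Z_f(s)\ll\frac{|L_d(s,f)|^4}{|L(2s,\psi)|^6}\Bigl(\ell+\Bigl|\frac{L_d'}{L_d}(s-i\delta,f)\Bigr|\Bigr)\sum_{m\mid d^\infty}\frac{|\xi_f(dm)|}{m^{1/3}}.
\]
Use $2|\xi'_f(1)\xi_f(dm)|\le|\xi'_f(1)|^2+|\xi_f(dm)|^2$ and theorem~\ref{t:mom} below for $m\le m_0$. For $m>m_0$ use \eqref{eq:old} first; this tail is acceptable once $m_0$ is large in terms of $d$. We have $\sum_{m\mid d^\infty}m^{-1/3}\ll d^\eps$, and $1/L(2s,\psi)\ll(d(1+|\tau|))^\eps$ on GRH. So for large $T$ and $\sqrt T\le K\le T$,
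\[
\sum_{|\nu_f|\le K}|\xi'_f(1)Z_f(s)|\ll K^2\ell^5\bigl(d(1+|\tau|)\bigr)^\eps.
\]
The error term in \eqref{eq:hsmall} thus contributes $O_*(T^{7/10}\ell^5)$. For the main term take $K^2=2^{j+2}T$ and sum by \eqref{eq:H}. Since $\widetilde V(2u)\to\widetilde V(2i\tau)$ with uniform rapid decay, the cusp forms satisfy the bound of the theorem.

\emph{The Eisenstein series.} We show that these contribute $o(T\ell^5)$. Move to $\Re u=\frac12+3/\ell$. On GRH, the only possible poles with $\Re u\ge\frac18$ are at $\frac12\pm ir$ and $\frac12\pm ir+i\delta$. When $|r|>10$ we may therefore push the segment $|\Im u|\le|r|/2$ to $\Re u=\frac18$. By the Lindel\"of bound, \eqref{eq:hlarge} and \eqref{eq:hsmall}, the new vertical segments contribute $O_*(T^{1/4+3/5+\eps})$ and the horizontal ones $O_*(T)$.

On what remains, $\widetilde V(2u)h_u(f)\ll_*T(1+|u|+|r|)^{-A}$, and the braces in \eqref{eq:Z} are $O_*(m^\eps\ell)$. We use
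\[
L(1+3/\ell+iv,\chi_j)\ll_*\log(2+|v|)+\mathbf 1_{\chi_j\ \mathrm{principal}}\,\frac\ell{1+\ell|v|}
\]
and $1/L(1+2ir,\overline\chi_1\chi_2)\ll_*\log(2+|r|)$. Unless both characters are principal, the contribution is $O_*(T\ell^4)$.

If both are principal, then $1/L(1+2ir,\overline\chi_1\chi_2)\ll_*|r|$. Put
\[
z_1=\ell(u-\tfrac12+ir),\qquad z_2=\ell(u-\tfrac12-ir),\qquad y=i\delta\ell,
\]
so that $\Re z_1=\Re z_2=3$. Since $|z_1-z_2|^2|z_1z_2|^{-4}\ll|z_1z_2|^{-2}$, the region where $\max|z_j|>M$ contributes $O_*(T\ell^4+T\ell^5/M)$, uniformly in $M$. For fixed $M$ and $|z_j|\le M$ we have
\begin{gather*}
T^{2u}\sim Te^{z_1+z_2},\qquad
\frac{L_d(\frac12+u,f)^4}{|\zeta_d(1+2ir)|^2}=(c_d+o(1))\,\ell^6\frac{(z_1-z_2)^2}{z_1^4z_2^4},\\
\frac{L_d'}{L_d}(\tfrac12+u-i\delta,f)=-\frac\ell{z_1-y}-\frac\ell{z_2-y}+O_*(1),
\end{gather*}
with a constant $c_d$. The terms $\mathcal E'$ and $b_m\mathcal E$ are smaller by a factor $\ell$. Every other factor tends to its value at $(u,r)=(\frac12,0)$, which does not depend on $\delta$. Up to $o(T\ell^5)$, the contribution is thus a constant multiple of $T\ell^5$ times
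\[
\frac1{(2\pi i)^2}\int_{(3)}\int_{(3)}\frac{(z_1-z_2)^2e^{z_1+z_2}}{z_1^4z_2^4}\Bigl(\kappa-\frac1{z_1-y}-\frac1{z_2-y}\Bigr)dz_1\,dz_2 .
\]
By symmetry we may replace the bracket by $\kappa-2/(z_1-y)$. Integrating in $z_2$ leaves
\[
\frac1{2\pi i}\int_{(3)}\frac{(z^2-6z+6)e^z}{6z^4}\Bigl(\kappa-\frac2{z-y}\Bigr)dz=-\frac\kappa6+\frac{\kappa(y)}6=0.
\]
\qed

\begin{theorem}\label{t:mom}
Assume GRH, and let $\delta\in\D$ and $s=\sigma_0+it$. Then
\begin{equation}\label{eq:momz}
\int_{T/4}^{4T}|\zeta(s)|^4\Bigl(\ell+\Bigl|\frac{\zeta'}\zeta(s-i\delta)\Bigr|\Bigr)dt\ll T\ell^5.
\end{equation}
If $m\mid d^\infty$, $T$ is large in terms of $d$ and $m$, $\sqrt T\le K\le T$ and $|t|\le T$, then
\begin{multline}\label{eq:momf}
\sum_{|\nu_f|\le K}\bigl(|\xi_f(m)|^2+|\xi'_f(1)|^2\bigr)|L_d(s,f)|^4\Bigl(\ell+\Bigl|\frac{L_d'}{L_d}(s-i\delta,f)\Bigr|\Bigr)\\
\ll d^\eps K^2\ell^5|L(2s,\psi)|^2,
\end{multline}
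the sum being over cusp forms.
\end{theorem}

\noindent\textbf{Proof.}
Let $L$ denote $\zeta$ (with $d=1$) or $L(\cdot,f)$. Write
\[
-\frac{L'}L(w+it)=\sum_n\frac{\Lambda(n)z(n)}{n^w},\qquad\text{so that}\quad|z(n)|\le2n^{7/64}.
\]
Let $\mu$ be the measure $dt/T$ on $[T/4,4T]$ in the first case. In the second, give $f$ the mass $K^{-2}g_K(f)(|\xi_f(m)|^2+|\xi'_f(1)|^2)$.

We compare $\mu$ with a model having independent angles $\theta_p$, $p\nmid d$. In the first case $z(p^j)=e^{ij\theta_p}$ with $\theta_p$ uniform. In the second, $z(p^j)=2(\psi(p)^{1/2}p^{-it})^j\cos j\theta_p$ with the Sato--Tate law. Let $\mathcal M$ be a monomial in the $z(p),z(p^2)$ and their conjugates, whose primes, with multiplicity, have product $n$. Then
\begin{equation}\label{eq:model}
\int\mathcal M\,d\mu=c_\mu\E\mathcal M+O_*(n^{O(1)}T^{-1/4}),\qquad c_\mu\ll1.
\end{equation}
This follows from direct integration in the first case, and from the Hecke relations and \eqref{eq:orth} in the second.

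\emph{A pointwise bound.} Let $2\le x\le\sqrt T$ and $\sigma_1=\frac12+2/\log x$. For $\Re w\ge\sigma_1$, the explicit formula of \cite{So} reads
\begin{equation}\label{eq:expl}
-\frac{L'}L(w)=P(w)+\frac1{\log x}\Bigl(\frac{L'}L\Bigr)'(w)+\frac1{\log x}\sum_\rho\frac{x^{\rho-w}}{(\rho-w)^2}+O(x^{1/2-\Re w}),
\end{equation}
where $|\Im w-t|\le1$ and
\[
P(w)=\sum_{n\le x}\frac{\Lambda(n)z(n)}{n^{w-it}}\frac{\log(x/n)}{\log x}.
\]
For $\frac12<\Re w\le\sigma_1$, Hadamard's formula gives
\[
0\le F(w):=\sum_\rho\Re\frac1{w-\rho}=\Re\frac{L'}L(w)+O(\ell).
\]
On $\Re w=\sigma_1$, the second and third terms of \eqref{eq:expl} total at most $\frac12(1+e^{-2})F(w)+O(1)$ in modulus. So $|L'/L|+F\ll|P|+\ell$ on that line. At $w_1=\sigma_1+i(t-\Re\delta)$, partial fractions give
\[
\frac{L'}L(s-i\delta)-\frac{L'}L(w_1)\ll\frac\ell{\log x}F(w_1)+1,
\]
because $\Re(s-i\delta)\ge\frac12+1/\ell$. Hence
\[
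\frac{L'}L(s-i\delta)\ll\frac\ell{\log x}\bigl(\ell+|P(w_1)|\bigr).
\]

Next integrate the real part of \eqref{eq:expl} along $[\sigma_1,\infty)+it$. The total coefficient of $F(\sigma_1+it)/\log x$ is at most $-1+e^{-2}/2<0$. Between $\sigma_0$ and $\sigma_1$ use $-\Re L'/L\le O(\ell)$. This gives
\[
\log|L(s)|\le\Re\sum_{2\le n\le x}\frac{\Lambda(n)z(n)}{n^{\sigma_1}\log n}\frac{\log(x/n)}{\log x}+O\Bigl(\frac\ell{\log x}\Bigr).
\]
In both bounds, cubes and higher powers of primes contribute $O(1)$, and the primes dividing $d$ cost a factor $O(d^\eps)$ in all. Since $1+|Y|\ll\sum_{\omega^4=1}e^{\Re\omega Y}$, we obtain, with an absolute $C_1$,
\begin{equation}\label{eq:point}
|L_d(s)|^4\Bigl(\ell+\Bigl|\frac{L_d'}{L_d}(s-i\delta)\Bigr|\Bigr)
\ll d^\eps\ell\,e^{C_1\ell/\log x}\sum_{\omega^4=1}\exp\sum_{p\le x,\ p\nmid d}X_p(x,\omega),
\end{equation}
where
\[
X_p(x,\omega)=\Re\sum_{j=1,2}\frac{z(p^j)}{p^{j\sigma_1}}\frac{\log^+(x/p^j)}{\log x}\Bigl(\frac4j+\omega p^{ij\Re\delta}\frac{\log p}\ell\Bigr).
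\]

In the model $X_p\ll p^{-1/2}$ and $\E X_p\ll1/p$. In the second case,
\[
\log\E e^{X_p}=\frac{4+2\Re(\psi(p)p^{-2it})}p+O\Bigl(\frac1{p^{3/2}}+\frac{\log p}{p\log x}\Bigr).
\]
The main term is positive, so we may extend its sum to $p\le T$ and find
\begin{equation}\label{eq:mean}
\prod_{p\le x,\ p\nmid d}\E e^{X_p}\ll\ell^4|L(2s,\psi)|^2.
\end{equation}
In the first case the main term is $4/p$ and the bound is $\ell^4$.

\emph{Choosing $x$.} Let $c_1$ be a small absolute constant, and let $\eta$ be a much smaller one. For $1\le j\le J$ put
\[
\eta_j=e^{j-J}\eta,\qquad x_j=T^{\eta_j},\qquad k_j=\eta_j^{-3/4},
\]
where $J$ is chosen so that $\ell^{1/10}\le x_1\le\ell^{e/10}$. Put $x_0=1$, and for $i\le j$ let
\[
G_{i,j}=\sum_{x_{i-1}<p\le x_i,\ p\nmid d}X_p(x_j,\omega).
\]
Call $i$ good if $|G_{i,j}|\le k_i$ for all $j\ge i$ and all $\omega$. The index $1$ is always good, since $G_{1,j}\ll x_1=o(k_1)$. At each point let $j$ be maximal such that $1,\dots,j$ are good, and use \eqref{eq:point} with $x=x_j$.

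Let $E_i$ be the Taylor polynomial of the exponential of even degree $m_i=2\lceil5k_i\rceil$. It is positive on the real line, and $e^v\le(1+e^{-k_i})E_i(v)$ for $|v|\le k_i$. Put $R_J=1$, and for $j<J$ put
\[
R_j=\sum_{j'>j}\ \sum_{\omega^4=1}\Bigl(\frac{G_{j+1,j'}}{k_{j+1}}\Bigr)^{2n_j},\qquad n_j=\lfloor c_1/\eta_{j+1}\rfloor.
\]
Then $R_j\ge1$ if $j+1$ is not good. By positivity, the integral of the left side of \eqref{eq:point} over the range in the theorem is
\begin{equation}\label{eq:poly}
\ll d^\eps\ell\sum_{\omega^4=1}\sum_{j\le J}e^{C_1/\eta_j}\int R_j\prod_{i\le j}E_i(G_{i,j})\,d\mu .
\end{equation}
In each integrand, both the products of primes and the sum of the absolute values of the coefficients are $T^{O(c_1+\eta^{1/4})}$. Also $e^{C_1/\eta_j}=T^{o(1)}$. So \eqref{eq:model} replaces $\mu$ by the model with total error $o(1)$.

In the model the factors are independent. Hoeffding's inequality gives
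\[
\E e^{vG_{i,j}}\le\exp\bigl(O((|v|+v^2)P_i)\bigr),\qquad P_i=\sum_{x_{i-1}<p\le x_i}\frac1p,
\]
and Jensen's gives $\E e^{G_{i,j}}\ge e^{-O(P_i)}$. Here $P_i\ll1$ for $i\ge2$, and $P_1=o(m_1)$. Therefore
\[
\E E_i(G_{i,j})\le\E e^{G_{i,j}}+2^{-m_i}\E e^{2|G_{i,j}|}\le\bigl(1+O(2^{-m_i/2})\bigr)\E e^{G_{i,j}}.
\]
For $j<J$ and $\eta$ small enough, the same sub-Gaussian bound gives
\[
\E R_j\ll(J-j)\bigl(O(\eta_{j+1}^{1/2})\bigr)^{n_j}\ll e^{-(C_1+1)/\eta_j}.
\]
Hence $\sum_je^{C_1/\eta_j}\E R_j\ll1$, and \eqref{eq:mean} and \eqref{eq:poly} complete the proof.
\qed

\section{Moments at the zeros}\label{s:zeros}

\begin{theorem}\label{t:main}
Assume GRH, and define $E_q(\delta,T)$ for real $\delta$ by \eqref{eq:E}. For $Q\ge3$ and $\eps>0$,
\[
\limsup_{T\to\infty}\ \sup_{0<|\delta|\le1}\ \sum_{\substack{3\le q\le Q\\ q\ \mathrm{prime}}}|E_q(\delta,T)|^2\ll Q^{1/2+\eps}.
\]
\end{theorem}

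\noindent\textbf{Proof.}
We begin with the entire weight
\[
w(s)=\frac1{\sqrt\pi}\int W(v/T)\,e^{(s-1/2-iv)^2}dv.
\]
In fixed vertical strips it is $W(t/T)+O_*(1/T)$, and it is $O_*((T+|t|)^{-A})$ unless $T/4\le t\le4T$. For primitive $\chi$ modulo $q$ and $\delta\in\D$, put
\begin{gather*}
G_\chi(s)=w(s)L(s,\chi)^2L(1-s,\overline\chi)^2,\\
M_\chi(\delta)=\sum_\rho G_\chi(\rho+i\delta),\qquad
\Pi_\chi=\frac1{2\pi}\int G_\chi(\tfrac12+it)\,dt,\\
I_\chi(\delta)=\frac1{2\pi i}\int_{(3/2)}\Bigl(\frac{L'}L(s-i\delta,\chi)+\kappa(i\delta\ell)\ell\Bigr)G_\chi(s)\,ds.
\end{gather*}
Rane's fourth moment theorem \cite{Ra} gives, for fixed $q$,
\begin{equation}\label{eq:Rane}
\frac1{q-2}\sums_{\chi\bmod q}\Pi_\chi=\frac{a_q(2)}{12}\,\frac{T\ell^4}{2\pi}\Bigl(\int W+o(1)\Bigr).
\end{equation}
The functional equation is $L(1-s,\overline\chi)=Y(s)L(s,\chi)$, where, with $\tau(\overline\chi)$ the Gauss sum,
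\[
Y(s)=\tau(\overline\chi)q^{s-1}(2\pi)^{-s}\Gamma(s)\bigl(e^{-i\pi s/2}+\chi(-1)e^{i\pi s/2}\bigr).
\]

Express $M_\chi$ as the integral of $\frac{L'}L(s-i\delta,\chi)G_\chi(s)$ around $-\frac12\le\Re s\le\frac32$. Poles of bounded height are negligible. On the left side use the functional equation, the symmetry $G_\chi(1-\bar s)=\overline{G_\chi(s)}$, and $Y'/Y=\ell+O_*(1)$ for $t\asymp T$. The term containing $Y'/Y$ is first moved to the critical line. By \eqref{eq:Fk} the result is
\begin{equation}\label{eq:M}
M_\chi(\delta)=F_2(\delta\ell)\,\ell\,\Pi_\chi+I_\chi(\delta)+\overline{I_\chi(\bar\delta)}+O_*(T\ell^4).
\end{equation}

Move $I_\chi$ to $\Re s=\sigma_0$, where GRH bounds the $L$-functions and their logarithmic derivatives by $O_*((T+|t|)^\eps)$. Write $G_\chi=wY^2L^4$. For prime $q$,
\[
\frac1{q-1}\sums_{\chi\bmod q}\tau(\overline\chi)^2\chi(n)=S(n,1;q)+\frac{q\mathbf 1_{q\mid n}-1}{q-1}.
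\]
Stationary phase at $y=t$ and Stirling's formula give
\[
\Phi^*(s):=2\int\Phi(y)y^{2s-2}dy=e^{-i\pi s}\Gamma(s)^2\bigl(W(t/T)+O_*(1/T)\bigr)
\]
for $T/4\le t\le4T$, while $\Phi^*(s)\ll_*(T+|t|)^{-A}$ for other $t$. Therefore
\begin{multline*}
\frac1{q-1}\sums_{\chi\bmod q}I_\chi(\delta)\\
=\frac1{2\pi i}\int_{(\sigma_0)}\frac{\Phi^*(s)q^{2s-2}}{(2\pi)^{2s}}\sum_n\frac{a_n}{n^s}\Bigl(S(n,1;q)+\frac{q\mathbf 1_{q\mid n}-1}{q-1}\Bigr)ds+O_*(T^\eps),
\end{multline*}
the series being understood by continuation.

In the Kloosterman part, move back to $\Re s=\frac32$, crossing only poles of bounded height. Mellin inversion identifies this part with $\K(q)$. For the other part, removing the Euler factor at $q$ shows that
\[
\sum_n\frac{a_n}{n^s}\,\frac{q\mathbf 1_{q\mid n}-1}{q-1}\ll q^{-1/2}|\zeta(s)|^4\Bigl(\ell+\Bigl|\frac{\zeta'}\zeta(s-i\delta)\Bigr|\Bigr).
\]
By \eqref{eq:momz} it contributes $O(q^{-3/2}T\ell^5)$ for large $T$. Put
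\[
\Delta_q(\delta)=\frac1{q-2}\sums_{\chi\bmod q}\bigl(M_\chi(\delta)-F_2(\delta\ell)\,\ell\,\Pi_\chi\bigr),
\]
and let $\|\cdot\|$ be the Euclidean norm over the odd primes $q\le Q$. By \eqref{eq:M} and theorem~\ref{t:var}, $\|\Delta_q(\delta)\|\ll\Lambda_WQ^{1/4+\eps}T\ell^5$ throughout $\D$, for large $T$.

Each $\Delta_q$ is entire and has a zero of order at least four at $\delta=0$. The maximum principle on $|\delta|\le1/\ell$ therefore improves the bound to
\begin{equation}\label{eq:Delta}
\|\Delta_q(\delta)\|\ll\Lambda_WQ^{1/4+\eps}\,m(\delta\ell)\,T\ell^5,\qquad m(y):=\min(1,|y|^4).
\end{equation}

Now let $\delta$ be real. On GRH, $|L(\rho+i\delta,\chi)|^4\ll_*\delta^4(1+|\gamma|)^\eps$, so we may replace $w(\rho+i\delta)$ by $W(\gamma/T)$. Choose weights with
\[
W_-\le\mathbf 1_{(1,2]}\le W_+,\qquad\int(W_+-W_-)\ll1/Q,\qquad\Lambda_{W_\pm}\ll\log Q.
\]
Positivity, \eqref{eq:Rane} and \eqref{eq:Delta} give, for large $T$,
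\begin{multline*}
\Bigl\|\frac1{q-2}\sums_{\chi\bmod q}\ \sum_{T<\gamma\le2T}|L(\rho+i\delta,\chi)|^4-\frac{a_q(2)}{12}F_2(\delta\ell)\frac{T\ell^5}{2\pi}\Bigr\|\\
\ll Q^{1/4+\eps}m(\delta\ell)\,T\ell^5.
\end{multline*}
Apply this at the heights $T/2^j\ge\sqrt T$, $j\ge1$, and add. The remaining zeros contribute $O_*(\delta^4T^{2/3})$. Since $yF_2'(y)\ll m(y)$ for real $y$, the main terms add up to
\[
\frac{a_q(2)}{12}\bigl(F_2(\delta\ell)+o(m(\delta\ell))\bigr)N(T)\ell^4.
\]

It remains to note that $F_2(y)\asymp m(y)$. For $|y|\le4$ this follows from \eqref{eq:F}, whose terms alternate and decrease by a factor at least two. For $|y|>4$, the expression in conjecture~\ref{c:H} is a positive definite form in $j_1$ and $j_2$, which have no common zero there, and $F_2(y)\to1$ as $|y|\to\infty$.
\qed

\medskip
The two ends of the range of $\delta$ give conjecture~\ref{c:HKO} and the discrete form of the Keating--Snaith conjecture proposed in \cite{Hu}, in the same sense.

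\begin{cor}\label{c:der}
Assume GRH, and define $E'_q(T)$ by
\[
\frac1{(q-2)N(T)}\sums_{\chi\bmod q}\ \sum_{0<\gamma\le T}|L'(\rho,\chi)|^4=\frac{a_q(2)}{8640}\,\ell^8\bigl(1+E'_q(T)\bigr).
\]
Then $\limsup_{T\to\infty}\sum_{3\le q\le Q}|E'_q(T)|^2\ll Q^{1/2+\eps}$. In particular, if $0<\eta<\frac14$ and $T\ge T_0(Q)$, all but $O(Q^{1/2+2\eta+\eps})$ primes $q\le Q$ satisfy $|E'_q(T)|\le Q^{-\eta}$.
\end{cor}

\noindent\textbf{Proof.}
By \eqref{eq:F}, $F_2(\delta\ell)/\delta^4\to\ell^4/720$ as $\delta\to0$. So $E_q(\delta,T)\to E'_q(T)$ for each $T$, and the bound in theorem~\ref{t:main} is uniform in $\delta$. The last statement is Chebyshev's inequality.
\qed

\begin{cor}
Assume GRH, and fix $0<\beta\le1$ and $0<\eta<\frac14$. For $T\ge T_0(Q,\beta)$, all but $O(Q^{1/2+2\eta+\eps})$ primes $q\le Q$ satisfy
\[
\frac1{(q-2)N(T)}\sums_{\chi\bmod q}\ \sum_{0<\gamma\le T}|L(\rho+i\beta,\chi)|^4=\frac{a_q(2)}{12}\,\ell^4\bigl(1+O(Q^{-\eta})\bigr).
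\]
\end{cor}

\noindent\textbf{Proof.}
Take $\delta=\beta$, and use $F_2(\beta\ell)\to1$ and Chebyshev's inequality.
\qed

\medskip
\noindent\textbf{Remark.} The exceptional primes may depend on $T$. However, a finite sum of lower limits is at most the upper limit of the sum. So there is a set of primes, independent of $T$ and omitting only $O(Q^{1/2+2\eta+\eps})$ primes up to $Q$, on which
\[
\liminf_{T\to\infty}|E'_q(T)|\le q^{-\eta}.
\]
Also, if $Q$ tends to infinity sufficiently slowly with $T$, the formulas in both corollaries are asymptotic equalities for almost all primes $q\le Q$.

\subsection{Comparison with the zeta function}\label{s:zeta}

No random matrix calculation entered the proof. The function $\kappa$ was forced by the vanishing of the Eisenstein contribution, and \eqref{eq:kappa} and \eqref{eq:Fk} give
\[
\frac{a(2)}{12}F_2(y)=\frac4{\pi^2}\sum_{j\ge1}\frac{(-1)^{j+1}(2j^2+5j)}{(2j+6)!}\,y^{2j+2}.
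\]
This is, term by term, the series that Hughes obtained by formally putting $\eta=1$ in the theorem of Conrey, Ghosh and Gonek.

The proof of theorem~\ref{t:main} applies to $q=1$ as well. It shows that both conjectures for $\zeta(s)$ at $k=2$ would follow from $\K(1)=o(T\ell^5)$, for each $W$ and uniformly in $\delta\in\D$. This asks for the bound $o(X^{3/4}\log^5X)$ for a smoothed sum of $a_ne^{-4\pi i\sqrt n}$ over $n\asymp X=T^2$. The same exponent $\frac34$ appears in the discussion of Hypothesis S in \cite{ILS}. Theorem~\ref{t:var} gives only $\K(1)\ll T\ell^5$: it shows that few moduli can be exceptional, but it does not exclude any given one.

\end{document}
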